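\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newcommand{\bth}{{\boldsymbol\theta}}
\newcommand{\U}{\mathcal U}
\newcommand{\K}{\mathcal K}
\newcommand{\E}{\mathbb E}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Sharp thresholds and maximal density for second-order Markov random fields on the independent sets of the Cayley tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study random independent sets of the $\Delta$-regular tree in which an included node has weight $\lambda$ and an excluded node with $k$ included neighbors has weight $\theta_k$. For log-convex $\bth$, Goldberg proved that there is a phase transition, and asked whether it is sharp and whether the exponential gap between his bounds on the critical activity can be closed. We prove that the transition is always sharp, give an exact formula for the critical activity, and derive two-sided bounds whose constants are optimal for every $\Delta$. Log-convexity cannot be dropped: for every $\Delta\ge3$, both sharpness and Goldberg's uniqueness criterion fail for an explicit log-concave $\bth$. Finally, for $\Delta\ge5$, the largest density attainable in the uniqueness regime, over all positive $\bth$, is exactly $2(\Delta-1)/\Delta^2$. For large $\Delta$ this is nearly twice the density of the critical hardcore model.
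\end{abstract}

\section{Introduction}

The hardcore model on a regular tree has a single critical activity, at which the Gibbs measure ceases to be unique. Much less is understood when the weight of a node depends on its whole neighborhood. Goldberg \cite{G} studied such second-order Markov random fields (M.r.f.), motivated by constrained independent sets and communication networks. We answer several questions left open there.

\subsection{Second-order M.r.f.\ and the uniqueness regime}

Fix $\Delta\ge3$, and write $d=\Delta-1$ throughout. Let $T_\infty$ be the $\Delta$-regular tree, and $T_n$ the ball of radius $n$ about its root. Fix an activity $\lambda>0$ and a strictly positive vector $\bth=(\theta_0,\dots,\theta_\Delta)$. For an independent set $\omega\in\{0,1\}^{T_\infty}$, let $W_v(\omega)=\lambda$ if $v$ is included, and $W_v(\omega)=\theta_k$ if $v$ is excluded and has $k$ included neighbors.

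A probability measure on independent sets is a \emph{Gibbs measure} if, for every finite $V$, the conditional law of $\omega_V$ given the other spins is proportional, on independent configurations, to the product of $W_v(\omega)$ over the nodes within distance one of $V$. Let $\U(\bth)$ be the set of $\lambda$ for which there is exactly one Gibbs measure. For such $\lambda$, the \emph{density} $p(\lambda,\bth)$ is the probability that the root is included. The \emph{critical activity} is $\lambda_\bth=\inf\{\lambda>0:\lambda\notin\U(\bth)\}$, and the transition is \emph{sharp} if no $\lambda>\lambda_\bth$ lies in $\U(\bth)$.

The hardcore model is the case $\bth=\mathbf 1$. There $\U(\mathbf 1)=(0,\lambda_\Delta]$ with $\lambda_\Delta=d^d/(d-1)^{d+1}$, and the critical density is $1/\Delta$ (cf.\ \cite{S,K}).

\subsection{Log-convex potentials}

Let $r_k=\theta_{k+1}/\theta_k$. We call $\bth$ log-convex if $r_0\le\dots\le r_d$, and log-concave if these inequalities are reversed. Put
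\[
A(x)=\sum_{k=0}^d\binom dk\theta_kx^k,\qquad B(x)=\sum_{k=0}^d\binom dk\theta_{k+1}x^k,\qquad f=B/A .
\]
To our knowledge, the best earlier result for this model is the following, proved using the FKG Inequality.

\begin{theorem}[{\cite[Theorems 4 and 5]{G}}]\label{old}
Let $\bth$ be log-convex. The system
\begin{equation}\label{sys}
x=\lambda f(x)^d/A(y),\qquad y=\lambda f(y)^d/A(x)
\end{equation}
has a positive solution, and $\lambda\in\U(\bth)$ iff it has only one. Uniqueness holds for $\lambda<\underline\lambda_\bth$ and fails for $\lambda>\overline\lambda_\bth$, where, with $\psi=\max_{k<d}(d-k)r_k$,
\[
\underline\lambda_\bth=\frac{\theta_0r_d^{-d}}{2\psi\,(1+d(1-r_0/r_d))},\qquad
\overline\lambda_\bth=\frac{3\theta_0}{\Delta}e^{3r_d/r_0}r_0^{-\Delta}.
\]
\end{theorem}

Goldberg asks whether this transition is sharp, and how to close the gap between the two bounds. He also asks what happens for log-concave potentials, and whether higher-order M.r.f.\ in the uniqueness regime can be denser than the critical hardcore model.

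Related models show that sharpness is not automatic. Uniqueness is non-monotone for the hardcore model on certain irregular trees \cite{BHW} and for a controlled loss network \cite{LRZ}. Maximal independent sets of $\mathbb Z^2$ exhibit coexistence at both low and high activity \cite{WBK}. First-order transitions occur for multi-state hardcore models \cite{GMRT} and on biregular trees \cite{DST}, so local stability of a fixed point need not locate the threshold.

\subsection{Our contribution}

For log-convex $\bth$, we show that the solutions of (\ref{sys}) with $x<y$ form a single curve as $\lambda$ varies. Together with the criterion in Theorem \ref{old}, this gives sharpness, a formula for $\lambda_\bth$, and optimal bounds. For general $\bth$, we bound the density in the uniqueness regime. We then exhibit a log-concave family for which uniqueness can be proved without the FKG Inequality. This family attains the density bound for $\Delta\ge5$, and shows for every $\Delta\ge 3$ that neither sharpness nor the criterion extends to all $\bth$.

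\subsection{Outline of paper}

Section \ref{main} states our results. Sections \ref{sharpsec} and \ref{boundsec} treat log-convex potentials. Section \ref{gensec} gives one sufficient and one necessary condition for uniqueness with general potentials, and Section \ref{famsec} applies them. Section \ref{conc} lists what remains open.

\section{Main Results}\label{main}

\subsection{The phase transition for log-convex potentials}

Let
\[
H(x)=\frac{x}{A(x)f(x)^d}=\frac{xA(x)^{d-1}}{B(x)^d}.
\]
This function tends to $0$ at both $0$ and $\infty$. Call it \emph{unimodal} if it is strictly increasing on some interval $(0,x_*]$ and strictly decreasing on $[x_*,\infty)$. In that case each $y\ge x_*$ has a unique partner $\hat y\in(0,x_*]$ with $H(\hat y)=H(y)$, and we define the continuous function
\begin{equation}\label{Lam}
\Lambda(y)=\frac{yA(\hat y)}{f(y)^d}=\frac{\hat yA(y)}{f(\hat y)^d},\qquad y\ge x_*.
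\end{equation}

\begin{theorem}[Sharpness and exact critical activity]\label{sharp}
If $\bth$ is log-convex, then $H$ is unimodal, the transition is sharp, and
\[
\lambda_\bth=\min_{y\ge x_*}\Lambda(y).
\]
We have $\U(\bth)=(0,\lambda_\bth]$ if $x_*$ is the only minimizer, and $\U(\bth)=(0,\lambda_\bth)$ otherwise. Both cases occur for every $\Delta\ge3$. Moreover,
\begin{equation}\label{four}
\min_{y\ge x_*}\frac{\theta_0\,y}{f(y)^d}\ \le\ \lambda_\bth\ \le\ 4\min_{y\ge x_*}\frac{\theta_0\,y}{f(y)^d}.
\end{equation}
\end{theorem}

Three entries of $\bth$ already determine $\lambda_\bth$ up to a factor polynomial in $\Delta$. Let $\mathbf e_0=(1,0,\dots,0)$, and set
\[
\kappa_\bth=\theta_0\Big(\frac{\theta_0}{\theta_d}\Big)^{1/d}\Big(\frac{\theta_d}{\theta_\Delta}\Big)^d,\qquad
c_\Delta=\inf_{h\ge0}\frac{\lambda_{\mathbf 1+h\mathbf e_0}}{(1+h)^{\Delta/d}},\qquad
C_\Delta=\frac{(d^2)^{d^2}}{(d^2-1)^{d^2-1}}<ed^2 .
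\]

\begin{theorem}[Optimal bounds on the critical activity]\label{bounds}
For every log-convex $\bth$,
\[
c_\Delta\kappa_\bth\ \le\ \lambda_\bth\ \le\ \min\big(C_\Delta\kappa_\bth,\ \lambda_\Delta\theta_0r_0^{-\Delta}\big).
\]
For each $\Delta\ge3$, none of the constants $c_\Delta,C_\Delta,\lambda_\Delta$ can be improved. Furthermore $c_\Delta\ge1/d$, and
\[
\lim_{\Delta\to\infty}\Delta c_\Delta=\frac{\sqrt5-1}{2}\,e^{\sqrt5-1}=2.127\ldots
\]
\end{theorem}

The ratio of these bounds is less than $ed^3$, and each improves its counterpart in Theorem \ref{old}. For the upper bound, note that $\lambda_\Delta\le12/\Delta$. For the lower bound, write $\kappa_\bth/d=\theta_0r_d^{-d}/(d\rho)$ with $\rho=(r_0\cdots r_{d-1})^{1/d}$. If $r_0\ge r_d/2$, then $2\psi\ge d\rho$. Otherwise the denominator of $\underline\lambda_\bth$ is at least $4\psi\ge4(d!)^{1/d}\rho\ge d\rho$.

\subsection{General potentials}

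For $0<\nu<1/2$, define $\bth^\nu$ by
\[
\theta^\nu_k=1-\nu\,2^{1-k},\qquad 0\le k\le\Delta .
\]
This sequence is positive and concave, hence log-concave. Let $\nu_\Delta=(d+1)^{d-1}/d^d$, which is less than $1/2$ exactly when $\Delta\ge5$.

\begin{theorem}[Log-convexity cannot be dropped]\label{fail}
For every $\Delta\ge3$ there are $\nu\in(0,1/2)$ and $0<\lambda_1<\lambda_2$ such that $\lambda_2\in\U(\bth^\nu)$ and $\lambda_1\notin\U(\bth^\nu)$, although (\ref{sys}) has exactly one positive solution at $\lambda_1$. If $\Delta\ge5$, then $2\nu_\Delta$ is an isolated point of $\U(\bth^{\nu_\Delta})$.
\end{theorem}

\begin{theorem}[Maximal density in the uniqueness regime]\label{dens}
For every strictly positive $\bth$ and every $\lambda\in\U(\bth)$,
\[
p(\lambda,\bth)\le\frac{2(\Delta-1)}{\Delta^2}.
\]
For $\Delta\ge5$, equality holds at $(\lambda,\bth)=(2\nu_\Delta,\bth^{\nu_\Delta})$. For $\Delta=3$ and $\Delta=4$, the densities $3/8$ and $8/25$ respectively are attained in the uniqueness regime. If $\bth$ is log-convex, then $p(\lambda,\bth)\le1/\Delta$.
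\end{theorem}

Thus the critical hardcore density can be exceeded for every $\Delta\ge3$, but never with log-convex potentials.

\section{Unimodality, and proof of Theorem \ref{sharp}}\label{sharpsec}

For any positive $\bth$, define the following functions of $x>0$:
\[
a=xA'/A,\qquad b=xB'/B,\qquad s=d(a-b),\qquad u=a-s=db-(d-1)a .
\]
Comparing coefficients gives $dB=A'+xB'$. Hence
\begin{equation}\label{id}
xf=\frac a{d-b},\qquad \frac{xf'}f=b-a,\qquad \frac{xH'}H=1-u .
\end{equation}

\begin{lemma}\label{curve}
Let $\bth$ be any positive vector for which $H$ is unimodal. Then (\ref{sys}) has a positive solution with $x\ne y$ iff $\lambda\in I:=\Lambda((x_*,\infty))$. The set $I$ is an interval, unbounded above.
\end{lemma}

\begin{proof}
The system is equivalent to $H(x)=H(y)$ and $\lambda=H(y)A(x)A(y)$, which gives the first claim. The function $\Lambda$ is continuous, and $\Lambda(y)\ge\theta_0y/f(y)^d\to\infty$ because $f$ is bounded.
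\end{proof}

\begin{lemma}\label{uni}
If $\bth$ is log-convex, then $a\le b\le u$, the function $f$ is nondecreasing, and $A^{1/d}$ and $B^{1/d}$ are convex on $[0,\infty)$. There is $x_*>0$ such that $u<1$ on $(0,x_*)$ and $u>1$ on $(x_*,\infty)$. In particular $H$ is unimodal.
\end{lemma}

\begin{proof}
Fix $x>0$. Let $J$ and $K$ have laws on $\{0,\dots,d\}$ proportional to $\binom dk\theta_kx^k$ and $\binom dk\theta_{k+1}x^k$. Then $a=\E J$, $b=\E K$, $xa'=\operatorname{Var}J$ and $xb'=\operatorname{Var}K$. For nondecreasing $\varphi$, Chebyshev's association inequality gives
\[
\E\varphi(K)=\E[r_J\varphi(J)]/\E r_J\ge\E\varphi(J).
\]
So $a\le b\le u$ and $\E[K(K-1)]\ge\E[J(J-1)]$. By (\ref{id}), $f$ is nondecreasing, as was also shown in \cite{G}.

At any point where $u=1$, we have $a\le b\le1$ and $d(1-b)=(d-1)(1-a)$. At such a point,
\begin{align*}
xu'&=d\,\E[K(K-1)]-(d-1)\E[J(J-1)]+db(1-b)-(d-1)a(1-a)\\
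&\ge\E[K(K-1)]+(d-1)(1-a)(b-a)>0 .
\end{align*}
Since $u(0+)=0$ and $u(\infty)=d>1$, the function $u$ takes the value $1$ exactly once.

Finally, let $\pi=A^{1/d}$ and $j=0$, or $\pi=B^{1/d}$ and $j=1$. Then
\[
\frac{\pi'}{\pi-x\pi'}=\frac{\sum_k\binom{d-1}k\theta_{k+j+1}x^k}{\sum_k\binom{d-1}k\theta_{k+j}x^k}.
\]
The right side is nondecreasing, by the argument used for $f$. The left side has derivative $\pi\pi''/(\pi-x\pi')^2$. Hence $\pi''\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
We claim that the complement of $\U(\bth)$ is $I$. If $\lambda\in I$, then (\ref{sys}) has distinct solutions $(x,y)$ and $(y,x)$, so $\lambda\notin\U(\bth)$ by Theorem \ref{old}.

Conversely, suppose that (\ref{sys}) has two solutions. If one is off the diagonal, then $\lambda\in I$. Otherwise $HA^2=\lambda$ has two roots. Since $HA^2$ is strictly increasing on $(0,x_*]$, some root $y$ exceeds $x_*$. Then $\lambda=H(y)A(y)^2>\Lambda(y)$, so again $\lambda\in I$. This proves the claim, and with it the formula for $\lambda_\bth$ and the description of $\U(\bth)$.

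By convexity of $A^{1/d}$, we have $\theta_0^{1/d}\ge A(x_*)^{1/d}(1-a(x_*)/d)$. As $a(x_*)\le1$,
\begin{equation}\label{Abound}
\theta_0\le A(\hat y)\le A(x_*)\le\Big(\frac d{d-1}\Big)^d\theta_0\le4\theta_0 ,
\end{equation}
which proves (\ref{four}). The hardcore model has $\lambda_\bth\in\U(\bth)$, and Lemma \ref{top} below gives an example with $\lambda_\bth\notin\U(\bth)$.
\end{proof}

\section{Extremal potentials, and proof of Theorem \ref{bounds}}\label{boundsec}

In this section $\bth$ is log-convex. Replacing $(\lambda,\theta_k)$ by $(\alpha\gamma^{-\Delta}\lambda,\alpha\gamma^k\theta_k)$, with $\alpha,\gamma>0$, does not change the Gibbs measures. This rescaling multiplies both $\lambda_\bth$ and $\kappa_\bth$ by $\alpha\gamma^{-\Delta}$. We also record that
\begin{equation}\label{test}
0<x<y\ \text{ and }\ H(x)\ge H(y)\quad\Longrightarrow\quad\lambda_\bth\le yA(x)/f(y)^d .
\end{equation}
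Indeed, the hypotheses force $y>x_*$ and $\hat y\le x$.

\subsection{Upper bounds}

At $x_*$ we have $a\le b\le1$, so $x_*f(x_*)\le1/(d-1)$ by (\ref{id}). With (\ref{Abound}) and $f\ge r_0$, this gives $\lambda_\bth\le\Lambda(x_*)\le\lambda_\Delta\theta_0r_0^{-\Delta}$. Equality holds for $\bth=\mathbf 1$.

For the other upper bound, rescale so that $\theta_0=\theta_d=1$. Then $\theta_k\le1$ for $k\le d$, $r:=\theta_\Delta\ge1$, and $\kappa_\bth=r^{-d}$. Take $y=d^2-1$ and $x=d/(ry)<y$. All terms of $B(z)/z$ except $\theta_1/z$ are nondecreasing, so
\[
\frac{B(y)}y-\frac{B(x)}x\ge r(y^{d-1}-x^{d-1})-\frac{y-x}{xy}\ge(y-x)\Big(r-\frac rd\Big)>0 .
\]
Since $1/H(z)=f(z)^{d-1}B(z)/z$, it follows that $H(x)\ge H(y)$. Also $A(z)\le(1+z)^d$ and $B(y)\ge ry^d+dy^{d-1}=ry^d(1+x)$. Thus (\ref{test}) yields
\[
\lambda_\bth\le r^{-d}\,y\,(1+1/y)^{d^2}=C_\Delta\kappa_\bth .
\]
The next lemma shows that $C_\Delta$ is optimal.

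\begin{lemma}\label{top}
Let $\bth=(1,\dots,1,r)$. Then $\lambda_\bth/\kappa_\bth\to C_\Delta$ as $r\to\infty$, and $\lambda_\bth\notin\U(\bth)$ for large $r$.
\end{lemma}

\begin{proof}
Here $A(x)=(1+x)^d$ and $f(x)=1+(r-1)(x/(1+x))^d$. So $u(x)\le dx+d^2rx^d$, and $x_*\ge c\,r^{-1/d}$ for some $c=c(d)>0$. At $y_0=r^{-1/(2d)}$ we have $b(y_0)\to d$, so $x_*<y_0$ for large $r$.

On $[x_*,y_0]$ we have $f\le2\sqrt r$, so $r^d\Lambda\ge c\,2^{-d}r^{d/2-1/d}\to\infty$. Since $r^d\lambda_\bth\le C_\Delta$, every minimizer of $\Lambda$ exceeds $y_0$ for large $r$, and then $\lambda_\bth\in I$. Uniformly on $[y_0,\infty)$ we have $f(y)\le(1+o(1))\,r(y/(1+y))^d$. Hence on that range
\[
r^d\Lambda(y)\ge(1-o(1))\,y(1+1/y)^{d^2}\ge(1-o(1))C_\Delta.\qedhere
\]
\end{proof}

\subsection{Lower bound}

The family $\mathbf 1+h\mathbf e_0$ was used in \cite{G} to exhibit non-monotonicity in $\theta_0$. We show that it is extremal.

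\begin{lemma}\label{reduce}
Every log-convex $\bth$ satisfies $\lambda_\bth\ge c_\Delta\kappa_\bth$.
\end{lemma}

\begin{proof}
Fix $y>x_*$ and let $\pi=B^{1/d}$. Write the tangent line to $\pi$ at $y$ as $\tilde\pi(z)=\alpha^{1/d}(1+\gamma z)$. Here $\gamma=B'(y)/A'(y)$ is an average of $r_1,\dots,r_d$, so $\gamma\le r_d$. Also $\gamma\ge f(y)$, because $b\ge a$. Define
\[
\tilde\theta_0=\alpha/\gamma+A(y)-B(y)/\gamma,\qquad\tilde\theta_k=\alpha\gamma^{k-1}\quad(k\ge1).
\]
Then $\tilde\bth$ is a rescaling of $\mathbf 1+h\mathbf e_0$ for some $h\ge0$. Its polynomials satisfy $\tilde B=\tilde\pi^d$, $\tilde B(y)=B(y)$ and $\tilde A(y)=A(y)$.

Convexity of $\pi$ gives $\tilde B\le B$ on $[0,\infty)$, and hence $\tilde\theta_\Delta\le\theta_\Delta$. Next, $A'=d\pi^{d-1}(\pi-z\pi')$, and likewise for $\tilde A'$. The function $\pi-z\pi'$ is nonincreasing, and at $y$ it equals the constant $\tilde\pi-z\tilde\pi'$. So $\tilde A'\le A'$ on $[0,y]$, and $\tilde A-A$ is nonnegative and nonincreasing there. It follows that
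\[
1\le\frac{\tilde A(\hat y)}{A(\hat y)}\le\frac{\tilde\theta_0}{\theta_0},\qquad \tilde H(\hat y)\ge H(\hat y)=H(y)=\tilde H(y).
\]
By (\ref{test}), $\lambda_{\tilde\bth}\le\Lambda(y)\tilde\theta_0/\theta_0$. On the other hand, the formula $\kappa_\bth=\theta_0(\theta_0/\theta_\Delta)^{1/d}r_d^{-(d-1/d)}$ shows that $\kappa_{\tilde\bth}\ge\kappa_\bth\tilde\theta_0/\theta_0$. Therefore $\Lambda(y)/\kappa_\bth\ge\lambda_{\tilde\bth}/\kappa_{\tilde\bth}\ge c_\Delta$. Take the infimum over $y$.
\end{proof}

Since $\kappa_{\mathbf 1+h\mathbf e_0}=(1+h)^{\Delta/d}$, the constant $c_\Delta$ is optimal by definition. To estimate it we need a calculus lemma. For $0<X<Y$, let
\[
\eta(X,Y)=\frac{\log(Y/X)-(Y-X)}{e^{-X}-e^{-Y}},\qquad
\Psi(X,Y)=\log Y+X+\eta e^{-Y}=\log X+Y+\eta e^{-X}.
\]
Both extend continuously to the diagonal, with $\eta(X,X)=(1/X-1)e^X$. Let $X_0=(\sqrt5-1)/2$.

\begin{lemma}\label{gold}
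The minimum of $\Psi$ on $\{0<X\le Y\}$ is $\Psi(X_0,X_0)=\log X_0+\sqrt5-1$.
\end{lemma}

\begin{proof}
With $t=Y-X$, we have
\[
\Psi=\log Y+X+\frac{\log(Y/X)-t}{e^t-1}\ge\log Y-1+\frac{e^{-Y}}Y\max\big(1,\log(Y/X)\big),
\]
so the minimum is attained. On the diagonal $\Psi=\log X+X+1/X-1$, which is minimized at $X_0$. It remains to exclude critical points with $X<Y$.

At such a point, differentiating $e^Y(\log Y+X-\Psi)=e^X(\log X+Y-\Psi)$ in each variable gives $\eta=e^X/X-e^Y=e^Y/Y-e^X$. Put $P=XY$ and $Q=(1+X)(1+Y)$. These equations and the definition of $\eta$ yield
\[
e^t=\frac{Y(1+X)}{X(1+Y)},\qquad
\log\frac{1+Y}{1+X}=\frac1X-\frac1Y-e^t+e^{-t}=t\,\frac{1-P}{PQ}.
\]
We use the logarithmic mean inequality $\log(v/w)<(v-w)/\sqrt{vw}$ for $v>w>0$. The first equation gives $PQ<1$. The second then gives $1-P<P\sqrt Q<\sqrt P$. But $\sqrt Q\ge1+\sqrt P$, so $\sqrt P+P\le\sqrt{PQ}<1$, a contradiction.
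\end{proof}

\begin{proof}[Proof of Theorem \ref{bounds}]
Only the estimates of $c_\Delta$ remain. For $\bth=\mathbf 1+h\mathbf e_0$ we have
\[
B=(1+x)^d,\qquad A=B+h,\qquad b=\frac{dx}{1+x},\qquad u=b(1+\tau),\quad\text{where }\tau=(d-1)(1-f)\ge0 .
\]
Evaluate these at $y\ge x_*$, where $u\ge1$. Since $\Lambda(y)\ge(1+h)yf^{-d}$ and $1+h\le A(y)=(1+y)^d/f$,
\begin{equation}\label{low}
\frac{d\,\Lambda(y)}{(1+h)^{\Delta/d}}\ge bf^{-(d-1)}\ge be^\tau\ge\frac{e^\tau}{1+\tau}\ge1 .
\end{equation}
Thus $c_\Delta\ge1/d$.

Now let $d\to\infty$, and choose $h,y$ so that the left side of (\ref{low}) is $dc_\Delta+o(1)$. This is bounded, as $c_\Delta\le\lambda_\Delta$. By (\ref{low}), $\tau$ is bounded and $b$ is bounded away from $0$ and $\infty$. So $y\asymp1/d$ and $h=B(y)(1/f(y)-1)=O(1/d)$. The second expression in (\ref{Lam}) then gives $\hat y\asymp1/d$.

Take any subsequence along which $(d\hat y,dy,dh)\to(X,Y,\eta_0)$. By (\ref{Lam}),
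\[
\log\big(d\,\Lambda(y)\big)\to\log Y+X+\eta_0e^{-Y}=\log X+Y+\eta_0e^{-X}.
\]
If $X<Y$, this forces $\eta_0=\eta(X,Y)$. If $X=Y$, then $dx_*\to X$, and $u(x_*)=1$ gives $X(1+\eta_0e^{-X})=1$, with the same conclusion. By Lemma \ref{gold}, $\liminf dc_\Delta\ge e^{\Psi(X_0,X_0)}$.

Conversely, for large $d$ choose $h\ge0$ with $u(X_0/d)=1$. Then $x_*=X_0/d$, $dh\to\eta(X_0,X_0)$, and $d\,\Lambda(x_*)\to e^{\Psi(X_0,X_0)}$.
\end{proof}

\section{Tree recursions for general potentials}\label{gensec}

Now let $\bth$ be any positive vector. We use the standard method of boundary laws (cf.\ \cite{S,Z}). Give each node $v$ at depth $n\ge1$ a pair $(x_v,z_v)\in[0,\infty)\times(0,\infty)$, and let $v^-$ be its parent. Consider the probability measure on independent sets of $T_n$ with weights
\begin{equation}\label{bl}
\prod_{v\in T_{n-1}}W_v(\omega)\prod_{v\in T_n\setminus T_{n-1}}x_v^{\omega_v}z_v^{\omega_{v^-}} .
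\end{equation}
For $n\ge2$, summing out the last level gives a measure of the same form on $T_{n-1}$. A node whose children carry the pairs $(x_i,z_i)$, $1\le i\le d$, receives the pair
\[
F\big((x_i,z_i)_{i\le d}\big)=\Big(\frac{\lambda\prod_iz_i}{A(\mathbf x)},\ \frac{B(\mathbf x)}{A(\mathbf x)}\Big).
\]
Here $A(\mathbf x)=\sum_{V}\theta_{|V|}\prod_{i\in V}x_i$ and $B(\mathbf x)=\sum_V\theta_{|V|+1}\prod_{i\in V}x_i$, with sums over $V\subseteq\{1,\dots,d\}$. Indeed, the sum over the children of $v$ equals $A(\mathbf x)$, $B(\mathbf x)$ or $\lambda\prod_i z_i$ according as $(\omega_{v^-},\omega_v)$ is $(0,0)$, $(1,0)$ or $(0,1)$.

Let $r_-=\min_kr_k$, $r_+=\max_kr_k$, $\K_0=[0,\lambda r_+^d/\theta_0]\times[r_-,r_+]$ and $\K_{n+1}=F(\K_n^d)$. These compact sets decrease. By compactness, their intersection $\K$ is nonempty and satisfies $\K=F(\K^d)$.

\begin{lemma}\label{suff}
If $\K$ is a single point, then $\lambda\in\U(\bth)$.
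\end{lemma}

\begin{proof}
Given any independent configuration outside $T_n$, the conditional law on $T_n$ has the form (\ref{bl}) with all pairs in $\K_0$. Specifically, if $v$ has $k$ included children, then $z_v=r_k$. Also $x_v=0$ if $k>0$, and otherwise $x_v$ is $\lambda/\theta_0$ times a product of $d$ of the ratios $r_j$. The marginal on $T_m$ therefore has the form (\ref{bl}) with pairs in $\K_{n-m}$. As $n\to\infty$, it converges to a single limit, uniformly in the boundary condition.
\end{proof}

\begin{lemma}\label{nec}
Let $\lambda\in\U(\bth)$. Then (\ref{sys}) has exactly one positive solution, and it has the form $(x,x)$. At this $x$,
\[
s\le1,\qquad u\le1,\qquad p(\lambda,\bth)=\frac{xf}{1+2xf}=\frac a{d+a+s/d}.
\]
\end{lemma}

\begin{proof}
Let $G(x,z)=(\lambda z^d/A(x),f(x))$ on $(0,\infty)^2$. Call $(x_n,z_n)_{n\ge1}$ a \emph{backward orbit} if $(x_n,z_n)=G(x_{n+1},z_{n+1})$ for all $n$. Placing $(x_n,z_n)$ at every node of depth $n$ makes the measures (\ref{bl}) consistent. Their extension to $T_\infty$ is Gibbs, since (\ref{bl}) has the required conditional laws inside $T_{n-2}$. The extension determines the orbit: the probability that a given node of depth $n$ is the only included node of $T_n$, divided by the probability that there is none, is $r_0x_n$. So there is at most one backward orbit.

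A solution of (\ref{sys}) gives a backward orbit alternating between $(x,f(y))$ and $(y,f(x))$, so there is at most one solution. A diagonal solution exists, because $xA(x)/f(x)^d$ takes every positive value. For the corresponding measure, (\ref{bl}) with $n=1$ gives weight $\lambda f^\Delta=xB$ to an included root and $A+xB$ to an excluded root. With (\ref{id}), this proves the formula for $p$.

In logarithmic coordinates, the Jacobian of $G$ at the fixed point $P=(x,f(x))$ is $\left(\begin{smallmatrix}-a&d\\b-a&0\end{smallmatrix}\right)$, with characteristic polynomial $\mu^2+a\mu+s$. If $s>1$, the product of the roots exceeds $1$. If $u>1$, the polynomial is negative at $-1$. In either case some eigenvalue has modulus greater than $1$.

A fixed point of a smooth map with such an eigenvalue is Lyapunov unstable (cf.\ \cite[Theorem 5.1.5]{He}). That is, there are a small closed ball $D$ about $P$ and points $P_k\to P$ whose orbits leave $D$. The first exit times $n_k$ tend to infinity. For fixed $n\ge1$ and large $k$, the points $G^{n_k+1-n}(P_k)$ lie in the compact set $D\cup G(D)$. A diagonal subsequence converges to a backward orbit whose first term is not $P$. This is a contradiction.
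\end{proof}

\section{A log-concave family, and proofs of Theorems \ref{fail} and \ref{dens}}\label{famsec}

\subsection{Uniqueness at activity $2\nu$}

At $\lambda=2\nu$, the recursion for $\bth^\nu$ has an invariant curve. On this curve it reduces, for equal inputs, to $q\mapsto\nu(1-q)^d$. That map, with its threshold $\nu_\Delta$, also governs draws in games on binomial Galton--Watson trees \cite{HM}. The main task is to show that every boundary condition is attracted to the curve.

\begin{lemma}\label{key}
If $0<\nu<1/2$ and $\nu\le\nu_\Delta$, then $2\nu\in\U(\bth^\nu)$.
\end{lemma}

\begin{proof}
We verify the hypothesis of Lemma \ref{suff}. Here
\[
A(\mathbf x)=\prod_i(1+x_i)-2\nu\prod_i(1+x_i/2),\qquad B(\mathbf x)=\prod_i(1+x_i)-\nu\prod_i(1+x_i/2).
\]
On $\K$ we have $x>0$ and $z>1$. Use the coordinates $t=x/(2+x)$ and $\sigma=1-1/z$, both in $(0,1)$, and put
\[
\delta=\frac{t-\sigma}{1-\sigma},\qquad\epsilon=\frac{\sigma-t}{1-t},\qquad w(t)=1-\nu(1+t)^{-d}.
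\]
Each point $(t,\sigma)$ of $\K$ is the image under $F$ of points $(t_i,\sigma_i)$ of $\K$. Define $\bar t$ and $R$ by
\[
(1+\bar t)^d=\prod_i(1+t_i),\qquad R=\prod_i(1-\delta_i)=\prod_i(1-\epsilon_i)^{-1}.
\]
Since $1+t_i=(1+x_i)/(1+x_i/2)$ and $1-\delta_i=z_i/(1+x_i/2)$, the recursion with $\lambda=2\nu$ reads
\begin{equation}\label{rec}
\frac1{1+\sigma}=w(\bar t),\qquad\frac t{1-t}=\frac{\sigma R}{1-\sigma}.
\end{equation}
The second equation implies
\begin{equation}\label{rec2}
\epsilon=\sigma(1-R),\qquad\delta=t(1-1/R).
\end{equation}
The tangent line to $(1+t)^d$ at $t=1/d$ is $\nu_\Delta(1+d^2t)$. Consequently
\begin{equation}\label{tan}
w(t)\ge\frac{d^2t}{1+d^2t}\quad\text{for all }t\ge0,\qquad\text{and}\qquad d^2\sigma\bar t\le1 .
\end{equation}
It follows that $tw'/w=\frac{dt}{1+t}\cdot\frac{1-w}w\le1/d$. As also $1/2<w<1$, we obtain
\begin{equation}\label{el}
w(v^dt)\ge\max(v,1/2)\,w(t)\qquad(0<v\le1).
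\end{equation}
Writing $\delta^+=\max(\delta,0)$, let
\[
m=\max_\K\frac{\delta^+}t,\qquad M=\max_\K\frac{(1+t)\delta^+}t\le2m .
\]
The first three steps prove that $M=0$.

\medskip\noindent\emph{Step 1: an a priori bound.}
Let $c=\nu/(2-\nu)$. On $[0,1]^d$ we have $(2-\nu)\sum_it_i\le\prod_i(1+t_i)-\nu$. Indeed, both sides are multi-affine, and at a vertex with $k$ ones the inequality reads $(2-\nu)k+\nu\le2^k$. Thus $\sigma\sum_it_i\le c$. By (\ref{rec2}), $\epsilon\le\sigma\sum_i\delta_i^+\le cm$ throughout $\K$, and hence
\begin{equation}\label{crude}
m\le1-(1-cm)^d .
\end{equation}
If $d\le3$, then $dc<1$, so $m=M=0$ and we may skip to Step 4.

Assume $d\ge4$. We claim that $(1-9c/16)^d>0.44>7/16$. For $d=4$ and $d=5$, this follows from $c\le125/387$ and $c\le648/2477$ respectively. For $d\ge6$, use $\log(1+1/d)\le(d(d+1))^{-1/2}\le1/(d+2/5)$ to get
\[
\nu(d+e/2)\le\nu_\Delta(d+7/5)\le(1+1/d)^{d+2/5}\le e .
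\]
This says $dc\le e/2$, so $(1-9c/16)^d\ge(1-3e/64)^6>0.44$. The right side of (\ref{crude}) is concave in $m$ and vanishes at $0$. The claim therefore gives $m\le9/16$, and $M\le9/8$.

\medskip\noindent\emph{Step 2: from $\delta$ to $\epsilon$.}
Let $\beta=M$ if $M\le1$, and $\beta=16M/15$ otherwise. We show that
\begin{equation}\label{eps}
\epsilon\le\beta w(t)/d\quad\text{on }\K .
\end{equation}
Put $q_i=t_i/(1+t_i)\le1/2$ and $\bar q=\bar t/(1+\bar t)$. Then $\delta_i\le Mq_i$ and $\prod_i(1-q_i)=(1-\bar q)^d$. We first check that
\begin{equation}\label{gm}
R^{1/d}\ge1-\beta\bar q .
\end{equation}
If $M\le1$, this follows from $1-\delta_i\ge(1-M)+M(1-q_i)$ and superadditivity of the geometric mean.

Suppose $1<M\le9/8$. The inequality $1-M/2\ge2^{-16M/15}$ holds at $M=0$, and at $M=9/8$ because $(7/8)^5>1/2$. By convexity it holds in between. By convexity in $q$, it follows that $1-Mq\ge(1-q)^\beta$ on $[0,1/2]$. So $R^{1/d}\ge(1-\bar q)^\beta\ge1-\beta\bar q$, proving (\ref{gm}).

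If $R\ge1$, then $\epsilon\le0$ and (\ref{eps}) is trivial. Otherwise let $v=R^{1/d}$ and $\Phi(v)=\frac1d\sum_{j=0}^{d-1}v^j$. The function $\Phi$ is convex and increasing, with $\Phi(1)=1$ and $\Phi(1/2)<2/d\le1/2$. So $\Phi(v)\le\max(v,1/2)$. By (\ref{tan}), $\bar q\le1/(1+d^2\sigma)$. Using (\ref{rec2}), (\ref{gm}), (\ref{tan}) and (\ref{el}),
\[
d\,\epsilon=d^2\sigma(1-v)\Phi(v)\le\beta\frac{d^2\sigma}{1+d^2\sigma}\Phi(v)\le\beta w(\sigma)\max(v,1/2)\le\beta w(\sigma R).
\]
Finally $t=\sigma R/(1-\sigma+\sigma R)\ge\sigma R$ and $w$ is increasing, which proves (\ref{eps}).

\medskip\noindent\emph{Step 3: from $\epsilon$ back to $\delta$.}
Write $\bar w=w(\bar t)=1/(1+\sigma)$. By (\ref{eps}), $1-\epsilon_i\ge(1-\beta/d)+(\beta\nu/d)(1+t_i)^{-d}$. Superadditivity of the geometric mean and $d\ge4$ give
\[
1/R\ge(1-\beta\bar w/d)^d\ge(1-\beta\bar w/4)^4 .
\]
Suppose $\delta>0$, so that $\xi:=R^{-1/2}<1$. Maximizing $\sigma R/(1-\sigma+\sigma R)-\sigma$ over $\sigma\in[0,1]$ shows that $t-\sigma\le(1-\xi)/(1+\xi)$. Hence $1+t\le(1+\sigma)(1+t-\sigma)\le2/(\bar w(1+\xi))$, and
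\[
\frac{(1+t)\delta}t=(1+t)(1-\xi^2)\le\frac{2(1-\xi)}{\bar w}\le\beta-\frac{\beta^2\bar w}8\le\beta-\frac{\beta^2}{16}.
\]
Thus $M\le\beta(1-\beta/16)$. If $M>1$, this gives $M<15\beta/16=M$, which is absurd. So $\beta=M$, and the inequality forces $M=0$.

\medskip\noindent\emph{Step 4: the invariant curve.}
Now $\delta\le0$ on $\K$. So always $R\ge1$, and (\ref{rec2}) gives $\delta\ge0$ on $\K$ as well. Therefore $t=\sigma=\phi(\bar t)$, where $\phi=(1-w)/w$. The smallest interval $L$ containing all the $t$-values of $\K$ satisfies $L\subseteq\phi(L)$.

We finish with a change of variable of the kind used in correlation decay arguments (cf.\ \cite{LLY}). We have $|\phi'(t)|=d\,\phi(1+\phi)/(1+t)$. So in the coordinate $\arctan\sqrt t$, the derivative of $\phi$ has modulus $d\sqrt{t\phi(t)}$. By the tangent line bound behind (\ref{tan}), this is at most $1$, and is less than $1$ unless $t=1/d$. Hence $\phi$ strictly shortens every nondegenerate interval in this coordinate. So $L$, and with it $\K$, is a point.
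\end{proof}

\subsection{Proofs of the theorems}

For $\bth^\nu$, parametrize $x>0$ by $q=x/(2+2x)\in(0,1/2)$, and let $S=\nu(1-q)^d$. Then $A=(1+x)^d(1-2S)$ and $B=(1+x)^d(1-S)$. Since $x\,\partial_xq=q(1-2q)$, differentiation gives
\begin{equation}\label{su}
s=d^2\,\frac{qS}{(1-q)(1-S)}\cdot\frac{1-2q}{1-2S},\qquad
\frac{u-1}{d\,q}=2-\frac1{d\,q}-\frac S{1-2S}\cdot\frac{1-2q}{1-q}\Big(\frac d{1-S}-2\Big).
\end{equation}
The last expression is strictly increasing in $q$, because its final term is a product of positive decreasing factors. It runs from $-\infty$ to $2-2/d>0$. So $u-1$ changes sign exactly once, and $H$ is unimodal.

The pair $(x,x)$ solves (\ref{sys}) iff $\lambda=\ell(q):=xA(x)/f(x)^d$. We have $x\,\partial_x\log\ell=1+a+s>0$, so $\ell$ is an increasing bijection onto $(0,\infty)$. Let $q_\nu$ be the unique root of $q=S$. Substituting $x=2q/(1-2q)$ and $f=(1-S)/(1-2S)$ gives
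\begin{equation}\label{fp}
\ell(q_\nu)=2\nu,\qquad\frac{xf}{1+2xf}\bigg|_{q=q_\nu}=2q_\nu(1-q_\nu).
\end{equation}
Note that $q_\nu=1/\Delta$ when $\nu=\nu_\Delta$.

\begin{proof}[Proof of Theorem \ref{fail}]
Take $\nu=\nu_\Delta$ if $\Delta\ge5$, and $\nu=0.49$ if $\Delta\in\{3,4\}$. By Lemma \ref{key}, $\lambda_2:=2\nu\in\U(\bth^\nu)$.

We find $q_1<q_\nu$ at which $s>1$. If $\Delta\ge5$, then (\ref{su}) gives $s=u=1$ at $q=S=1/\Delta$. There the first fraction in the formula for $s$ has logarithmic derivative
\[
\frac1{q(1-q)}-\frac d{(1-q)(1-S)}=0,
\]
while the second fraction has negative derivative. So $s>1$ for all $q_1$ slightly below $q_\nu$. If $\Delta\in\{3,4\}$, take $q_1=0.05$. Then $S>0.4>q_1$, so $q_1<q_\nu$, and (\ref{su}) gives $s>1.29$ for $\Delta=3$ and $s>1.9$ for $\Delta=4$.

By Lemma \ref{nec}, $\lambda_1:=\ell(q_1)<\lambda_2$ is not in $\U(\bth^\nu)$. By the same lemma, $\lambda_2$ is not in the interval $I$ of Lemma \ref{curve}. As $I$ is unbounded above, $\lambda_1\notin I$. So all solutions of (\ref{sys}) at $\lambda_1$ are diagonal, and there is exactly one because $\ell$ is a bijection.

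For $\Delta\ge5$, we have shown non-uniqueness at all activities slightly below $2\nu_\Delta$. For $q>q_\nu$ we have $u>1$, so Lemma \ref{nec} also gives non-uniqueness at every activity above $2\nu_\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dens}]
Let $\bth$ be any positive vector and $\lambda\in\U(\bth)$. Lemma \ref{nec} gives $a-1\le s\le1$, and therefore
\[
p(\lambda,\bth)\le\frac a{d+a+(a-1)/d}.
\]
The right side is increasing in $a$, and $a\le2$. Hence $p\le2d/(d+1)^2$. If $\bth$ is log-convex, then $s\le0$ by Lemma \ref{uni}, so $a\le1$ and $p\le1/\Delta$.

By Lemmas \ref{nec} and \ref{key} and (\ref{fp}), the density $2q_\nu(1-q_\nu)$ is attained in the uniqueness regime whenever $\nu<1/2$ and $\nu\le\nu_\Delta$. For $\Delta\ge5$, take $\nu=\nu_\Delta$. For $\Delta=3$, take $\nu=4/9$, so that $q_\nu=1/4$. For $\Delta=4$, take $\nu=25/64$, so that $q_\nu=1/5$.
\end{proof}

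\section{Conclusion}\label{conc}

For log-convex potentials, the uniqueness regime is an interval with an explicit endpoint, and no such potential improves on the density of the critical hardcore model. For log-concave potentials, the uniqueness regime can be disconnected, and the density can be nearly doubled.

We have not determined the maximal density for $\Delta=3$ or $\Delta=4$, nor described $\U(\bth)$ for every $\bth$ that is not log-convex. It would also be interesting to know how the maximal density grows with the range of the interaction.

\end{document}
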